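# What Gaussian fields can and cannot explain in coarse-grained networks of neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Activity in large populations of neurons looks self-similar under coarse-graining, and it is disputed whether this reveals a nontrivial fixed point or only shared, unobserved inputs. We determine the large scale behavior of the standard model of shared input, in which sparsely active neurons respond independently to Gaussian fields, allowing any number of fields and any pattern of couplings. In real space, a non-Gaussian fixed distribution is possible if and only if the exponents for the variance ($1<\alpha<2$), the probability of silence ($\beta$), and the covariance eigenvalues ($\mu$) obey $\mu=\alpha/2$ and $2-\alpha\le\beta\le1$. We solve a network that realizes all these exponents, together with dynamic scaling, and show that the number of fields must be extensive. Under momentum shell coarse-graining, in contrast, a power-law spectrum with extended modes always leads to a Gaussian. The two procedures thus test different things.

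## I. INTRODUCTION

The renormalization group lets us describe large systems while ignoring most of their details, and it is natural to hope for the same in the brain. Meshulam and Bialek (2024) review the evidence. When neurons are grouped by their correlations, or when modes of low variance are filtered out, distributions approach non-Gaussian forms and several quantities follow power laws. They read this as a sign of a nontrivial fixed point.

The main rival explanation is that neurons respond independently to a few latent fields. Both sides have relied on simulations and heuristic arguments (§II), and these leave open what could be done with many fields, suitably arranged. Which observations can such a model reproduce? Are its exponents related? Is there anything it cannot do?

We answer these questions for Gaussian fields (§III). In real space there are sharp bounds on the exponents, and a non-Gaussian fixed distribution forces the parameter-free relation $\mu=\alpha/2$ (§IV.A). No fixed number of fields can sustain scaling (§IV.B), but an extensive number can reproduce all five real space signatures (§IV.C). No number of fields can give a non-Gaussian limit under momentum shell coarse-graining, if the spectrum is a power law and the modes are extended (§V).

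These are mathematical results about large systems. We report no new data or simulations, and discuss the connection to experiment in §VI.

## II. SOME BACKGROUND

### A. Two ways to coarse-grain

We describe $N$ neurons by variables $\sigma_i\in\{0,1\}$ with covariance matrix $C$. The real space procedure merges the most correlated pair, then the most correlated remaining pair, and so on, and then iterates on the summed variables (Meshulam *et al.*, 2019).

Let $X$ be the summed activity in a cluster of $K$ cells. We follow its variance $M_2$, the free energy $F=-\ln \mathrm{Prob}(X=0)$, and the ranked eigenvalues $\lambda_r$ of the covariance within the cluster, each averaged over clusters. Scaling means that

$$M_2\propto K^{\alpha},\qquad F\propto K^{\beta},\qquad \lambda_r\propto (K/r)^{\mu}.\tag{1}$$

There are two further signatures. Temporal correlations collapse when time is measured in units of $\tau_c\propto K^z$, and the distribution of $X$ approaches a fixed non-Gaussian form.

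If $\alpha<2$ then $X/K$ concentrates at its mean, so an asymptotic fixed form must refer to standardized fluctuations. Let $W(X)$ be the Wasserstein distance from $X$ to a Gaussian $X'$ of the same mean and variance, that is, the minimum of $\langle|X-X'|\rangle$ over joint distributions. We measure non-Gaussianity by

$$\Delta(K)=\overline{W(X)}\big/\sqrt{M_2},\tag{2}$$

where the bar averages over clusters.

The momentum shell procedure instead applies the projector $\hat P$ onto the leading $\hat K$ eigenvectors of $C$ (Bradde and Bialek, 2017). With $\delta\sigma=\sigma-\langle\sigma\rangle$, we follow the distributions of

$$\psi_i=(\hat P\,\delta\sigma)_i\Big/\sqrt{(\hat PC\hat P)_{ii}}.\tag{3}$$

In the hippocampus, both procedures give non-Gaussian forms, with $\alpha=1.4\pm0.06$, $\beta=0.88\pm0.01$, and $\mu=0.71\pm0.06$ (Meshulam and Bialek, 2024).

### B. Competing explanations

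Building on Schwab *et al.* (2014), Morrell *et al.* (2021) found similar behavior in simulations with ten Gaussian fields. Liu *et al.* (2026) showed numerically that such models cover most of the reported exponents. Other accounts invoke networks near an instability (Morales *et al.*, 2023) or heterogeneous place cells (Briguglio *et al.*, 2025). Meshulam and Bialek (2024) object that Gaussian fields typically leave a gap in the eigenvalue spectrum, but give no proof.

Less is known about relations among exponents. Meshulam *et al.* (2018) did not expect a general connection between $\alpha$ and $\mu$. Castro *et al.* (2024) obtained $\beta=(3-\alpha)/2$ and $\lambda_1\propto K^{\alpha-1}$ in an approximation where all pairs are equally correlated.

In probability theory it is classical that quadratic functions of long-ranged, stationary Gaussian fields have non-Gaussian sums, with a variance exponent twice the spectral exponent (Rosenblatt, 1961; Taqqu, 1975; Dobrushin and Major, 1979). Our example uses this mechanism. What is new is that for sparse neurons this doubling is *necessary*, with no assumption of stationarity, geometry, or identical cells.

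## III. NEURONS IN GAUSSIAN FIELDS

### A. The models

Let $\phi$ be a vector of $d$ independent standard Gaussian fields. Neuron $i$ receives the input $x_i=w_i\cdot\phi$, with $|w_i|=1$, so that inputs have the correlation matrix $Q_{ij}=w_i\cdot w_j$. Given $\phi$, neurons are independent and

$$\mathrm{Prob}(\sigma_i=1|\phi)=g_i(x_i),\tag{4}$$

where each $g_i$ is nondecreasing. Gains and thresholds are absorbed in $g_i$.

This includes the logistic models above (without place fields) and the thresholded Gaussian model (Macke *et al.*, 2011). Since $Q$ is arbitrary, it also includes spikes read out from a linear recurrent network driven by Gaussian noise, however close to instability.

Expand $g_i=\sum_n b_{ni}H_n$ in orthonormal Hermite polynomials. With $p$ the standard normal density, integration by parts gives

$$b_{1i}=\int p(x)\,dg_i(x),\qquad b_{2i}=\frac1{\sqrt2}\int x\,p(x)\,dg_i(x).\tag{5}$$

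We will use three conditions, with constants $b>0$, $\gamma>0$, and $\theta_*$ common to all cells:

$$b_{1i}\ge b,\tag{6a}$$

$$b_{2i}\ge b,\tag{6b}$$

$$1-g_i(x)\le e^{-\gamma(x-\theta_*)}.\tag{6c}$$

The first says that cells respond to their inputs, and the third that strong inputs reliably activate them. The second expresses sparseness: for logistic, probit, and step responses, Eq (5) makes $b_{2i}$ positive exactly when the cell is active less than half of the time. For these responses all three conditions hold if thresholds lie in a compact subset of $(0,\infty)$ and gains are bounded away from zero. Infinite gain is allowed.

Below, $c$ denotes positive constants that are independent of the sizes $K$, $\hat K$, $N$, and $d$. We write $\asymp$ when a ratio is bounded above and below by such constants, and $\sim$ when it tends to one.

### B. Two tools

Hermite polynomials obey $\langle H_n(x_i)H_m(x_j)\rangle=\delta_{nm}Q_{ij}^n$. Writing $D_i=\langle g_i(1-g_i)\rangle$, the variance of the summed activity in any cluster is therefore

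$$M=\sum_{n\ge1}V_n+\sum_iD_i,\qquad V_n=\sum_{ij}b_{ni}b_{nj}Q_{ij}^n\ge0 .\tag{7}$$

Inputs of opposite sign can cancel in $V_1$. For sparse cells nothing cancels in $V_2$, and this gives our first tool,

$$M\ge b^2\,\mathrm{Tr}\,Q^2\ge b^2K,\tag{8}$$

where $Q$ is restricted to the cluster.

The same expansion splits the covariance into a part linear in the fields and a remainder:

$$C=L+R,\qquad L_{ij}=b_{1i}Q_{ij}b_{1j},\qquad R=Q\circ Q\circ G.\tag{9}$$

Here $\circ$ is the entrywise product, and $G_{ij}=\sum_{n\ge2}b_{ni}b_{nj}Q_{ij}^{n-2}+D_i\delta_{ij}$. By Schur's theorem, entrywise products of positive semidefinite matrices are positive semidefinite, so $G\succeq0$ and $R\succeq0$. Also $b_{1i}^2+G_{ii}=C_{ii}\le1/4$, and hence $b\le1/2$.

For a matrix $A\succeq0$, let $S_A(t)$ be the sum of its $t$ largest eigenvalues, interpolated linearly between integers. Equivalently, it is the maximum of $\mathrm{Tr}\,A\Pi$ over $0\preceq\Pi\preceq I$ with $\mathrm{Tr}\,\Pi\le t$. If $\hat P$ is any orthogonal projector and $E\succeq0$ has $E_{ii}\le E_0$, then

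$$\mathrm{Tr}[\hat P(A\circ E)]=\mathrm{Tr}[A(\hat P\circ E)]\le E_0\,S_A\Big(\sum_i\hat P_{ii}E_{ii}/E_0\Big),\tag{10}$$

because $0\preceq\hat P\circ E\preceq I\circ E\preceq E_0I$. This is our second tool, a form of the majorization inequality of Bapat and Sunder (1985).

Apply Eq (10) to $C=Q\circ(b_1b_1^{T}+Q\circ G)$, with $E_0=1/4$. Together with $C\succeq L$, it gives

$$b^2\lambda_r(Q)\le\lambda_r(C)\le \frac{S_C(r)}{r}\le\frac{S_Q(r)}{4r}.\tag{11}$$

## IV. COARSE-GRAINING IN REAL SPACE

### A. Relations among exponents

**Result 1.** *Under Eqs (6), for any number of fields and any partition into clusters of size $K$,*

$$\frac{M_2}{K}\le\lambda_1\le\frac{\sqrt{M_2}}{4b},\tag{12}$$

$$\frac{K^2}{cM_2}\le F\le cK,\tag{13}$$

$$\Delta\le \frac{2}{b^3}\left(\frac{\lambda_1}{\sqrt{M_2}}\right)^{1/7}+2\sqrt{\frac K{M_2}},\tag{14}$$

*where $c$ depends only on $b,\gamma,\theta_*$. Hence, if $M_2=K^{\alpha+o(1)}$, $F=K^{\beta+o(1)}$, and $\lambda_1=K^{\mu+o(1)}$ with $1<\alpha<2$, then*

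$$\alpha-1\le\mu\le\alpha/2,\qquad 2-\alpha\le\beta\le1.\tag{15}$$

*If $\Delta$ does not tend to zero, then*

$$\mu=\alpha/2 .\tag{16}$$

It is enough to treat one cluster. Averaging preserves the bounds by Jensen's inequality, since $\sqrt M$ and $\lambda_1^{1/7}M^{3/7}$ are concave and $1/M$ is convex.

The left side of Eq (12) is the Rayleigh quotient of the uniform vector. For the right side, Eqs (11) and (8) give

$$\lambda_1(C)\le\tfrac14\lambda_1(Q)\le\tfrac14\sqrt{\mathrm{Tr}\,Q^2}\le\sqrt M/(4b).$$

Equations (13) and (14) are derived in Appendices A and B.

To interpret Eq (16), note that a mode with eigenvalue $\lambda$ contributes a term of size $\lambda$ to $X$ through the curvature of the response. This cannot exceed the total fluctuation $\sqrt{M_2}$. If every such term is much smaller than the total, then $X$ is Gaussian.

### B. How many fields?

**Result 2.** *In any model of the form of Eq (4), without assuming Eqs (6),*

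$$M_2\ge \frac{(\overline{b_2})^2K^2}{d},\qquad \sum_{r\le d}\lambda_r\ge\overline{b_1^2}\,K,\tag{17}$$

*where bars average over cells. If $\lambda_r\le\Lambda(K/r)^\mu$ for all $r$, with $0<\mu<1$, then*

$$d\ge K\left[(1-\mu)\,\overline{b_1^2}/\Lambda\right]^{1/(1-\mu)}.\tag{18}$$

For the first bound, $V_2$ is the sum of squared eigenvalues of the $d\times d$ matrix $\sum_ib_{2i}w_iw_i^T$, whose trace is $\sum_ib_{2i}$. Cauchy–Schwarz gives $V_2\ge(\sum_ib_{2i})^2/d$, as in Welch (1974). For the second, $L\preceq C$ has rank at most $d$ and trace $\sum_ib_{1i}^2$. Averaging over clusters gives Eq (17), and Eq (18) follows from $\sum_{r\le d}r^{-\mu}\le d^{1-\mu}/(1-\mu)$.

Thus scaling of the variance needs at least of order $K^{2-\alpha}$ fields, and scaling of the spectrum needs of order $K$. Only population averages enter, so a broad distribution of firing rates does not evade these bounds.

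As an example, step neurons with threshold 2 have $b_2^2/C_{ii}\approx0.26$. With ten fields they can maintain $M_2\le C_{ii}K^{1.4}$ at most up to $K\approx430$. This is just beyond the clusters of 256 cells used in the original analysis.

### C. A solvable fixed point

Can the conditions of Result 1 be met? Fix $1<\alpha<2$, $2-\alpha<\beta<1$, and $z>0$, and set $\mu=\alpha/2$.

In the spirit of Dyson (1969), place sites $a$ on the leaves of a binary tree. A block of level $\ell$ consists of $2^\ell$ leaves with a common ancestor, and above the root the only block is the whole tree. Let $\ell(a,a')$ be the lowest level at which two sites share a block.

Give every block at every level an independent standard Gaussian variable, evolving as an Ornstein–Uhlenbeck process with correlation time $2^{z\ell}$. Write $\phi_\ell(a)$ for the one at level $\ell$ that covers $a$. For a sequence $q(\ell)$ decreasing from $q(0)=1$ to zero, the field

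$$\sum_{\ell\ge0}\sqrt{q(\ell)-q(\ell+1)}\;\phi_\ell(a)\tag{19}$$

has equal time covariance $q(\ell(a,a'))$. We take two independent fields of this form, $s_a$ and $y_a$, with

$$q_s(\ell)=2^{-(1-\mu)\ell},\qquad q_y(\ell)=(1+\beta\ell/2)\,2^{-\beta\ell}.\tag{20}$$

Each site holds two neurons, which are active when their inputs

$$x_{a\pm}=\sqrt{1-\epsilon}\;y_a\pm\sqrt\epsilon\;s_a\tag{21}$$

exceed a threshold $\theta>0$. We choose $\epsilon>0$ small enough that

$$1-2\epsilon>(1-\epsilon)q_y(1)+\epsilon q_s(1).\tag{22}$$

**Result 3.** *In this network the pairing algorithm produces exactly the blocks of the tree. As $K\to\infty$,*

$$M_2\sim\frac{2b_2^2\epsilon^2}{2^\alpha-2}K^\alpha,\qquad F\sim cK^\beta,\qquad \lambda_r\asymp(K/r)^{\alpha/2}\quad(1\le r\le K).\tag{23}$$

*The normalized temporal correlation of $X$ converges uniformly to a function of $t/\tau_c$, with $\tau_c=(K/2)^z$. The standardized activity converges in distribution to*

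$$\sum_r\kappa_r(\zeta_r^2-1)\Big/\Big(2\sum_r\kappa_r^2\Big)^{1/2}.\tag{24}$$

*Here the $\zeta_r$ are independent standard Gaussians, $\kappa_1=1+\omega$, and $\kappa_r=\omega2^{-\mu m}$ for $2^m<r\le2^{m+1}$, with $\omega=(1-2^{\mu-1})/(2^\mu-1)$. Changing $q_y$ gives the endpoints $\beta=1$ and, up to logarithms, $\beta=2-\alpha$.*

The derivation is in Appendix C. The distribution in Eq (24) depends only on $\alpha$, and has positive skewness and an exponential upper tail.

Results 1 and 3 together identify exactly which exponents can accompany a non-Gaussian fixed distribution. In particular, $\beta$ is not a function of $\alpha$. The field $s$ controls typical fluctuations, while the weaker field $y$ controls the rare event of silence.

## V. COARSE-GRAINING BY MOMENTUM SHELLS

Since Gaussian fields can reproduce all five signatures in real space, we might expect them also to reproduce the momentum shell flow. To see what prevents this, measure the localization of the retained modes by

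$$\mathcal L=\frac{\lambda_{\hat K}}{\hat K}\sum_i\hat P_{ii}^2 .\tag{25}$$

Because $\lambda_{\hat K}\hat P\preceq\hat PC\hat P\preceq C$ and $\sum_i\hat P_{ii}=\hat K$, we have

$$\mathcal L\le\max_i(\hat PC\hat P)_{ii}\le1/4.$$

Let $\pi_i=(\hat PC\hat P)_{ii}/\mathrm{Tr}\,\hat PC$ be the share of the retained variance carried by cell $i$.

**Result 4.** *Assume only Eqs (4) and (6a). Suppose that $\lambda_r\le\Lambda(N/r)^\mu$ for all $r$ and $\lambda_{\hat K}\ge\Lambda'(N/\hat K)^\mu$, with $0<\mu<1$. Then*

$$\sum_i\pi_i\,W(\psi_i)^2\le c\,\mathcal L^{\,\mu(1-\mu)/(1+\mu^2)},\tag{26}$$

*where $c$ depends only on $b$, $\mu$, and $\Lambda/\Lambda'$.*

For extended modes, $\hat P_{ii}\le c\hat K/N$, we have $\mathcal L\le c(\hat K/N)^{1-\mu}$. The flow as $\hat K/N\to0$ is then to a Gaussian, whatever the number of fields.

To derive Eq (26), note that $\psi_i$ is the sum of a Gaussian part, linear in the fields, and an uncorrelated remainder of variance $n_i=(\hat PR\hat P)_{ii}/(\hat PC\hat P)_{ii}$. Removing the remainder and restoring unit variance shows that $W(\psi_i)\le2\sqrt{n_i}$. Since $\mathrm{Tr}\,\hat PC\ge\hat K\lambda_{\hat K}$,

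$$\sum_i\pi_iW(\psi_i)^2\le\frac{4\,\mathrm{Tr}\,\hat PR}{\hat K\lambda_{\hat K}}.\tag{27}$$

Next we bound $R$ in terms of the observable covariance. Put $G'_{ij}=G_{ij}/(b_{1i}^2b_{1j}^2)$, so that $G'\succeq0$ and $G'_{ii}\le1/(4b^4)$. Equation (9) and Schur's theorem give

$$R=L\circ L\circ G'\preceq C\circ C\circ G'.\tag{28}$$

For $\nu\ge1$, split one factor as $C=C_>+C_<$, where $C_>$ contains the leading $\min(N,\lfloor\nu\hat K\rfloor)$ modes. The assumed spectrum implies

$$\lambda_1(C_<)\le c\,\nu^{-\mu}\lambda_{\hat K},\qquad S_C(t\hat K)\le c\,t^{1-\mu}\hat K\lambda_{\hat K}\quad(t\ge0).\tag{29}$$

We now use Eq (10) twice, with $E_0=1/(16b^4)$. Taking $A=C_<$ and $E=C\circ G'$ gives

$$\mathrm{Tr}[\hat P(C_<\circ C\circ G')]\le c\,\nu^{-\mu}\hat K\lambda_{\hat K}.\tag{30}$$

Taking $A=C$ and $E=C_>\circ G'$ gives

$$\mathrm{Tr}[\hat P(C_>\circ C\circ G')]\le E_0\,S_C\Big(4\sum_i\hat P_{ii}(C_>)_{ii}\Big).\tag{31}$$

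Since $(C_>)_{ii}\le1/4$, Cauchy–Schwarz and Eq (29) bound this argument by

$$2\Big(\sum_i\hat P_{ii}^2\Big)^{1/2}(\mathrm{Tr}\,C_>)^{1/2}\le c\,\hat K\,(\mathcal L\nu^{1-\mu})^{1/2}.$$

Using Eq (29) once more, the right side of Eq (27) is at most

$$c\left[\nu^{-\mu}+(\mathcal L\nu^{1-\mu})^{(1-\mu)/2}\right].$$

The choice $\nu=\mathcal L^{-(1-\mu)/(1+\mu^2)}$ makes the two terms equal and gives Eq (26).

The condition on localization cannot be dropped. Take $m$ groups of identical step neurons, with sizes $\lceil(m/r)^\mu\rceil$ for $r=1,\dots,m$, and drive each group by its own field. For $\hat K\le m$ the spectrum has the required form and $\mathcal L\asymp1$, but every retained $\psi_i$ stays binary.

The network of §IV.C is at the other extreme. Its neurons are equivalent by symmetry, so $\hat P_{ii}=\hat K/N$ whenever the cutoff does not split a degenerate eigenvalue. This one network therefore flows to a non-Gaussian distribution in real space and to a Gaussian under momentum shells.

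## VI. OUTLOOK

The hippocampal exponents fall on the line required by Eq (16): $\alpha/2=0.70\pm0.03$, while $\mu=0.71\pm0.06$. Uniform correlations would instead give $\mu=\alpha-1=0.40\pm0.06$. The measured $\beta=0.88$ lies inside its allowed interval.

Other recordings differ. Liu *et al.* (2026) find $\alpha=1.31\pm0.04$ and $\mu=0.43\pm0.05$ in visual cortex, for which Gaussian fields imply an eventually Gaussian distribution. They also collect reports of $\mu$ near one. If these values persisted to large $K$, they would violate Eq (15) and exclude every model obeying Eqs (4) and (6).

These comparisons are only suggestive. Published values of $\mu$ are fits over a limited range of ranks, whereas Eq (16) concerns the growth of $\lambda_1$ with $K$. The constants in Eqs (14) and (26) are too large to decide anything with a few hundred cells, and $\mathcal L$ was not reported for the hippocampus. Our solvable network is an existence proof, with a balance between opposite cells imposed by hand. The results also do not cover non-Gaussian inputs such as position, so excluding Gaussian fields would not by itself demonstrate interactions.

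Within these limits, we can say which evidence for a nontrivial fixed point discriminates. The five real space signatures, even if they held over arbitrarily many decades, are compatible with Gaussian fields when $\mu=\alpha/2$ and $2-\alpha\le\beta\le1$. A non-Gaussian momentum shell limit, with a power-law spectrum and extended modes, is not. The quantities needed to make this distinction, $\lambda_1(K)$ and $\mathcal L$, come from covariance matrices that these experiments already provide.

## APPENDIX A: THE PROBABILITY OF SILENCE

Let $P_0=\langle\prod_i(1-g_i)\rangle$ for one cluster.

*Upper bound on $F$.* Split the second integral in Eq (5) at $x=b$. Using $p\le0.4$ and $xp(x)\le1/4$, we find

$$\sqrt2\,b\le0.4\,b+[1-g_i(b)]/4,$$

so $1-g_i(b)\ge4b$. The inequality of Šidák (1967) says that, for any centered Gaussian vector,

$$\mathrm{Prob}(\text{all }|x_i|\le h)\ge\prod_i\mathrm{Prob}(|x_i|\le h).$$

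Hence $P_0\ge[4b\,\mathrm{Prob}(|x|\le b)]^K$, and $F\le cK$.

*Lower bound on $F$.* Define the convex function

$$f(\phi)=\sum_ib_{1i}\max(x_i-\theta_*,0).$$

By Eq (6c), $P_0\le\langle e^{-tf}\rangle$ for $0\le t\le\gamma$. For convex $f$ (Bobkov and Götze, 1999),

$$-\ln\langle e^{-tf}\rangle\ge t\langle f\rangle-\tfrac12t^2\langle|\nabla f|^2\rangle.\tag{A1}$$

To see this, let $\phi'$ follow the Gaussian distribution tilted by $e^{-tf}$, with relative entropy $D_{KL}$. The left side equals $t\langle f(\phi')\rangle+D_{KL}$. By Talagrand (1996), $\phi$ and $\phi'$ can be coupled so that $\langle|\phi-\phi'|^2\rangle\le2D_{KL}$. Convexity then gives $\langle f(\phi')\rangle\ge\langle f\rangle-(2D_{KL}\langle|\nabla f|^2\rangle)^{1/2}$, and minimizing over $D_{KL}$ gives Eq (A1).

We have $\langle f\rangle\ge bm_*K$, where $m_*=\langle\max(x-\theta_*,0)\rangle>0$. By the Hermite expansion, the events $x_i>\theta_*$ and $x_j>\theta_*$ have covariance at most $|Q_{ij}|/4$ in magnitude. Using Eq (8) and $b\le1/2$,

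$$\langle|\nabla f|^2\rangle=\sum_{ij}b_{1i}b_{1j}Q_{ij}\,\mathrm{Prob}(x_i,x_j>\theta_*)\le V_1+\frac{\mathrm{Tr}\,Q^2}{16}\le\frac M{b^2}.$$

Set $\eta=\min(\gamma,bm_*)$ and $t=\eta b^2K/M$, which is at most $\gamma$ by Eq (8). Then $F\ge\eta^2b^2K^2/(2M)$, completing Eq (13).

## APPENDIX B: THE APPROACH TO A GAUSSIAN

We smooth the responses and then use a second order Poincaré argument, following Chatterjee (2009). Let $T_tU(\phi)$ be the average of $U(t\phi+\sqrt{1-t^2}\,\phi')$ over an independent copy $\phi'$. This operation multiplies the Hermite component of order $n$ by $t^n$. For $0<\delta\le1$, put $\rho=\cos\delta$ and

$$Y=T_\rho\sum_ig_i(x_i)-\langle X\rangle.$$

*Smoothing changes little.* The error is

$$e^2\equiv\langle(X-\langle X\rangle-Y)^2\rangle=\sum_iD_i+\sum_n(1-\rho^n)^2V_n .$$

For standard Gaussians $x,x'$ with correlation $\rho$,

$$\sum_n(1-\rho^n)b_{ni}^2=\tfrac12\langle[g_i(x)-g_i(x')]^2\rangle\le\tfrac12\langle|g_i(x)-g_i(x')|\rangle\le\frac{\delta}{2\pi}.$$

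For the last step, write $x=r\cos u$ and $x'=r\cos(u-\delta)$, with $u$ uniform. A cosine crosses any level at most twice per period, so a given level separates $x$ from $x'$ with probability at most $\delta/\pi$. Now integrate over levels with weight $dg_i$.

For $n\ge2$ we have $V_n\le\sum_{ij}Q_{ij}^2b_{ni}^2$, so by Eq (8) these terms contribute at most $\delta M/(2\pi b^2)$ to $e^2$. The term $n=1$ contributes at most $\delta^4M/4$. Therefore

$$e^2\le K/4+\delta M/(4b^2).\tag{B1}$$

*The smoothed sum is nearly Gaussian.* Let $\Sigma^2=\langle Y^2\rangle$ and

$$\Gamma=\nabla Y\cdot\int_0^1T_t\nabla Y\,dt.$$

Gaussian integration by parts gives $\langle Yf(Y)\rangle=\langle f'(Y)\Gamma\rangle$ for Lipschitz $f$. Stein's method then gives $W(Y)\le\sqrt{\mathrm{Var}\,\Gamma}/\Sigma$ (Nourdin and Peccati, 2012).

Since $|p'|\le1/4$, we have $|(T_\rho g_i)''|\le1/(4\sin^2\delta)$. The Hessian of $Y$ is $\sum_i(T_\rho g_i)''w_iw_i^T$, so its norm is everywhere at most $\mathcal H=\lambda_1(Q)/(4\sin^2\delta)$. Also

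$$\langle|\nabla Y|^2\rangle=\sum_nn\rho^{2n}V_n\le M/\sin^2\delta.$$

We use the Gaussian Poincaré inequality, the identity $\nabla T_t=tT_t\nabla$, and the fact that $T_t$ does not increase mean squares. These give

$$\sqrt{\mathrm{Var}\,\Gamma}\le\langle|\nabla\Gamma|^2\rangle^{1/2}\le\tfrac32\mathcal H\langle|\nabla Y|^2\rangle^{1/2}\le\frac{3\lambda_1(Q)\sqrt M}{8\sin^3\delta}.\tag{B2}$$

*Combining the bounds.* If $e\ge\sqrt M/2$, then trivially $W(X)\le2\sqrt M\le4e$. Otherwise $\Sigma\ge\sqrt M/2$, and $W(X)\le2e+W(Y)$. In either case, using $\sin\delta\ge0.84\,\delta$ and $\lambda_1(Q)\le\lambda_1/b^2$,

$$W(X)\le2\sqrt K+\frac{2\sqrt{\delta M}}b+\frac{2\lambda_1}{b^2\delta^3}.$$

Choose $\delta=(4b\lambda_1/\sqrt M)^{2/7}$, which is at most one by Eq (12). Then $W(X)\le2\sqrt K+2b^{-3}\lambda_1^{1/7}M^{3/7}$, and averaging over clusters gives Eq (14).

## APPENDIX C: SOLVING THE HIERARCHICAL NETWORK

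A block of level $k$ holds $K=2^{k+1}$ neurons. Note that $q_y\le c\,q_s$, since $\beta\ge2-\alpha>1-\mu$.

### 1. Clusters

All cells have the same variance, and $C_{ij}=\mathcal C(Q_{ij})$ with $\mathcal C(q)=\sum_{n\ge1}b_n^2q^n$. Cells at the same site have $Q_{ij}=1-2\epsilon$. By Eq (22), all other pairs have smaller $|Q_{ij}|$. The first step therefore joins the two cells at each site.

The summed activities of two sites at distance $\ell$ have covariance

$$2\sum_\pm\mathcal C\big[(1-\epsilon)q_y(\ell)\pm\epsilon q_s(\ell)\big].$$

Odd powers of $q_s$ cancel, leaving a series with nonnegative coefficients that decreases strictly with $\ell$. Two blocks of level $k$ at distance $\ell>k$ have $4^k$ times this covariance, and all such blocks have equal variance. Each later step thus joins sibling blocks.

### 2. Eigenvalues

Within a block of level $k$, let $Q_s$ and $Q_y$ be the covariance matrices of the two fields. For each sub-block of level $j\ge1$, the vector equal to $+1$ on one half and $-1$ on the other is an eigenvector, with eigenvalue

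$$e_j=\sum_{\ell<j}2^\ell[q(\ell)-q(\ell+1)].$$

There are $2^{k-j}$ such vectors. The remaining eigenvector is uniform, with eigenvalue $e_k+2^kq(k)$.

For $Q_s$ this gives $e_j=\omega(2^{\mu j}-1)$, so the ranked eigenvalues of $2^{-\mu k}Q_s$ increase to $\kappa_r$ as $k\to\infty$. For $Q_y$ it gives $1-q_y(1)\le e_j\le c\,2^{\mu j}$, and a uniform eigenvalue at most $c\,2^{\mu k}$.

The eigenvalues of $Q$ are those of $2\epsilon Q_s$ together with those of $2(1-\epsilon)Q_y$. Hence $\lambda_r(Q)\asymp(K/r)^\mu$. Because $\mu<1$, Eq (11) gives the same scaling for $C$.

### 3. Variance and fixed distribution

The mean input $Z=K^{-1}\sum_ix_i$ involves only $y$, and has variance

$$v_K=(1-\epsilon)2^{-k}\Big[1+\sum_{\ell=1}^k2^{\ell-1}q_y(\ell)\Big]\sim cK^{-\beta}\ln K.\tag{C1}$$

Thus $V_1=b_1^2K^2v_K=o(K^\alpha)$. The orders $n\ge3$ contribute at most

$$\tfrac14\sum_{ij}|Q_{ij}|^3\le cK\sum_{\ell\le k}2^{(\alpha-1)\ell}q_s(\ell)=o(K^\alpha).$$

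The second order term in $X$ is

$$\sqrt2\,b_2\sum_a\left[(1-\epsilon)(y_a^2-1)+\epsilon(s_a^2-1)\right].$$

Its $y$ part has variance at most $c\,\mathrm{Tr}\,Q_y^2\le cK^2v_K$. Therefore

$$X-\langle X\rangle=\sqrt2\,b_2\epsilon\sum_a(s_a^2-1)+\xi,\qquad\langle\xi^2\rangle=o(K^\alpha).\tag{C2}$$

The sum over sites has variance $2\,\mathrm{Tr}\,Q_s^2\sim2^{\alpha k}/(1-2^{1-\alpha})$, which gives $M_2$ in Eq (23).

Diagonalizing $Q_s$ turns this sum into $\sum_r\lambda_r(Q_s)(\zeta_r^2-1)$. Since $\sum_r\kappa_r^2<\infty$ for $\alpha>1$, its standardized form converges in mean square to Eq (24). The limit has a positive third cumulant, so it is not Gaussian.

### 4. Dynamics

From Eq (19), $\langle s_a(0)s_{a'}(t)\rangle=q_s(\ell)\chi(2^{-z\ell}t)$, where $\ell=\ell(a,a')$ and

$$\chi(t)=(1-2^{\mu-1})\sum_{j\ge0}2^{(\mu-1)j}\exp(-2^{-zj}|t|).$$

By stationarity and Cauchy–Schwarz, the remainder $\xi$ contributes $o(K^\alpha)$ to the correlation function, uniformly in $t$. Applying Wick's theorem to Eq (C2) and setting $m=k-\ell$,

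$$\frac{\langle\delta X(0)\,\delta X(t)\rangle}{M_2}=(1-2^{1-\alpha})\sum_{m\ge0}2^{(1-\alpha)m}\,\chi^2(2^{zm}t/\tau_c)+o(1).$$

### 5. Silence

We adapt the argument for entropic repulsion in Gaussian fields (Bolthausen *et al.*, 1995; Feldheim *et al.*, 2026). Let $\Phi$ be the normal distribution function, $\bar\Phi=1-\Phi$, and $h=\sqrt{2(1-\beta)\ln K}$. We show that $F\sim h^2/(2v_K)$, which by Eq (C1) gives $F\sim cK^\beta$.

Every $x_i$ has the same covariance with $Z$. The differences $x_i-Z$ are therefore independent of $Z$, with variance at most one. The block is silent if $Z\le-h$ and all $|x_i-Z|\le h$, so Šidák's inequality gives

$$P_0\ge\bar\Phi(h/\sqrt{v_K})\,[1-2\bar\Phi(h)]^K.$$

Since $K\bar\Phi(h)=o(K^\beta)$, we have $F\le[1+o(1)]\,h^2/(2v_K)$.

For the reverse bound, fix a level $J$ and condition on all fields above it. In a block $B$ of level $J$ these fields contribute $Y_B\pm S_B$ to the inputs. Choose one neuron in each block for which this contribution is at least $Y_B$. The remaining inputs to the chosen cells are independent, with a variance $u<1$ that tends to one as $J\to\infty$.

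By concavity of $\ln\Phi$, the conditional probability of silence is at most

$$\Phi\big[(\theta-\bar Y)/\sqrt u\,\big]^{2^{k-J}},$$

where $\bar Y$, the mean of the $Y_B$, is Gaussian with variance at most $v_K$. Separating the cases $\bar Y<-uh$ and $\bar Y\ge-uh$,

$$P_0\le\bar\Phi(uh/\sqrt{v_K})+\exp\big[-K^{1-u(1-\beta)+o(1)}\big].$$

The second term is negligible because $1-u(1-\beta)>\beta$. Hence $F\ge[u^2-o(1)]\,h^2/(2v_K)$, and we let $J\to\infty$.

### 6. Endpoints

For $\beta=2-\alpha$, take $q_y(\ell)=2^{-\beta\ell}/(1+\ell)$. Then $K^2v_K\asymp K^\alpha/\ln K$, all the steps above apply, and $F\asymp K^\beta\ln^2K$.

For $\beta=1$, take $q_y(\ell)=0$ for $\ell\ge1$. Then $K^2v_K\asymp K$, and the first four steps apply. Silence requires the $K/2$ independent events $\sqrt{1-\epsilon}\,y_a\le\theta$, which together with Eq (13) gives $F\asymp K$.
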